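\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Block}{\mathtt{Block}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\fin}{\mathrm{fin}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
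\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\title{The speed of non-monotone population models\\ without subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Birkner, Callegaro and \v{C}ern\'y proved that non-monotone particle
  systems on $\Z$ with a suitable block structure spread at a deterministic
  linear speed when they survive. We give a short proof of their theorem. A
  single coupling attempt shows that the laws of the trajectory of the
  right-most particle overlap, uniformly in the initial configuration.
  L\'evy's zero--one law and compactness then reduce the existence of the
  speed to Birkhoff's ergodic theorem. The argument uses no subadditivity,
  regeneration times or tail estimates, and one of the five original
  assumptions is not needed. We also recover the shape theorem.
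\end{abstract}

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

In this paper we give a new proof of the theorem of Birkner, Callegaro and
\v{C}ern\'y~\cite{BCC26} on the linear spreading speed of one-dimensional
population models which need not be monotone. The theorem covers systems that
can be compared with oriented percolation through a block construction, the
main example being the branching annihilating random walk of~\cite{BCC24}.
The proof rests on one observation: if the laws of the front started from
different configurations are uniformly far from being mutually singular, then
the front inherits the almost sure asymptotic properties that all stationary
sequences have in common. Convergence of averages is such a property.

Growth rates are traditionally obtained from subadditivity, as for
Richardson's model~\cite{Ric73} and the contact process~\cite{DG82,GM12}.
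This is also the route of~\cite{BCC26}, where the lack of monotonicity makes
it a long one. There it is first shown that, with high probability, many
well-started blocks lie near the front at a hitting time. One copy of the
process is then given a head start over another, and a shifted coupling is
attempted repeatedly, with tail bounds ensuring success before the lead is
lost. After transferring this construction to the processes conditioned to
survive, one arrives at an approximate subadditive inequality, to which a
lemma from~\cite{Ham74} applies. General initial configurations are treated
by a further coupling.

In one dimension, a second route is regeneration at the front, as in Kuczek's
work on oriented percolation~\cite{Kuc89}. It has been carried out for
particular non-attractive systems, most recently by Mountford, Santos, Terra
and Vares~\cite{MSTV26} for the contact process with temporary immunity,
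where an infinite path shields the front from what lies behind it. This
yields a central limit theorem too, but requires a renewal structure and
moment bounds. In the present setting the natural candidate times do not give
i.i.d.\ increments, see \cite[Section~8.3]{BCC26}.

We follow neither route. From~\cite{BCC26} we keep one idea, found in the
proof of Proposition~4.1 there: two copies which agree near their fronts and
share their noise continue to agree to the right of a path of good blocks. We
reprove this in Lemma~\ref{lem:shield}. The other ingredients are classical.
Stationary versions of a front were constructed by time averaging already
in~\cite{Dur84}. The passage from a uniform total variation bound to a
zero--one law is the mechanism behind the zero--two laws of~\cite{OS70,Der76}.
Deducing an ergodic theorem for a non-stationary sequence from a stationary
one is the theme of~\cite{GK80}. What we add is the way these are combined in
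Lemma~\ref{lem:transfer}.

\medskip

We now describe the setting, keeping the numbering of the assumptions
from~\cite{BCC26}. Let $E$ be a measurable space with a distinguished point
$0$. A configuration $\zeta\in E^\Z$ has a \emph{particle} at $x$ if
$\zeta(x)\ne0$. We put $B_r(x)\coloneqq\{y\in\Z:\abs{x-y}\le r\}$ and
\begin{equation*}
  M(\zeta)\coloneqq\sup\{x:\zeta(x)\neq0\},
  \qquad \sup\emptyset\coloneqq-\infty .
\end{equation*}
The set $\{0\}$ and the sets $G^\eta$, $G^U$ below are understood to be
measurable. The first assumption says that the process $(\eta_n)_{n\ge0}$ is
driven by a local rule without spontaneous births.

\begin{assumption}
  \label{ass:flow}
  We have $\eta_{n+1}=F(\eta_n,U(\cdot,n+1))$, where the $U(x,n)$, $x\in\Z$,
  $n\in\N$, are i.i.d.\ uniform on $[0,1]$, and
  $F:E^\Z\times[0,1]^\Z\to E^\Z$ is measurable and commutes with
  translations. For some $R\in\N$, the value $F(\zeta,u)(x)$ is determined by
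  the restrictions of $\zeta$ and $u$ to $B_R(x)$, and equals $0$ if $\zeta$
  vanishes on $B_R(x)$.
\end{assumption}

Let $\P_\zeta$ be the law of the process started from $\zeta$, and let
$F_{m,n}(\zeta,U)$ be the configuration at time $n$ when the one at time $m$
is $\zeta$. The position of the front, $M_n\coloneqq M(\eta_n)$, satisfies
\begin{equation}
  \label{eq:range}
  M_{n+1}\le M_n+R .
\end{equation}
There is no corresponding lower bound.

The block construction involves integers $L\ge2R$, $T\ge1$ and $K\ge4$. For
$(z,t)$ in the lattice $\L\coloneqq L\Z\times T\N_0$, let
$\Block(z,t)\coloneqq B_{KL}(z)\times\{t+1,\dots,t+T\}$. We are also given a
set $G^\eta\subset E^{B_{KL}(0)}$ not containing the empty configuration, and
a set $G^U\subset[0,1]^{\Block(0,0)}$. We say that $\zeta$ is \emph{well
started} at $z$, and write $\zeta\in G(z)$, if the restriction of
$\zeta(z+\cdot)$ to $B_{KL}(0)$ lies in $G^\eta$. We call $\Block(z,t)$
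\emph{good} if the restriction of $U(z+\cdot,t+\cdot)$ to $\Block(0,0)$ lies
in $G^U$.

\begin{assumption}
  \label{ass:coarse}
  There is $\varepsilon_2>0$ such that for all $(z,t)\in\L$ and
  $\zeta,\zeta'\in G(z)$,
  \begin{enumerate}
    \item $\P_\zeta(\eta_1(x)\ne0)\ge\varepsilon_2$ for $x\in B_L(z)$,
  \end{enumerate}
  and, whenever $\Block(z,t)$ is good,
  \begin{enumerate}[resume]
    \item $F_{t,t+T}(\zeta,U)\in G(z')$ for $z'\in\{z-L,z,z+L\}$,
    \item $F_{t,t+T}(\zeta,U)=F_{t,t+T}(\zeta',U)$ on $B_{3L}(z)$,
    \item if $\zeta=\zeta'$ on $B_{2L}(z)$, then
      $F_{t,t+n}(\zeta,U)=F_{t,t+n}(\zeta',U)$ on $B_{L/2}(z)$ for
      $1\le n\le T$.
  \end{enumerate}
\end{assumption}

The third assumption makes the good blocks percolate. Let $p_c$ be the
threshold of oriented site percolation on $\Z\times\N_0$ with edges from
$(x,j)$ to $(x',j+1)$ for $\abs{x-x'}\le1$, and let $Y(x,j)$ be the indicator
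that $\Block(xL,jT)$ is good.

\begin{assumption}
  \label{ass:domination}
  For some $p>p_c$, the field $Y$ can be coupled with an i.i.d.\
  Bernoulli$(p)$ field $\tilde Y$ so that $Y\ge\tilde Y$.
\end{assumption}

We record the fourth assumption only for comparison. It is never used below.

\begin{assumption}
  \label{ass:irreducibility}
  For some $\varepsilon_4>0$ and $t_4\in T\N_0$, we have
  $\P_\zeta(\eta_{t_4}\in G(0))\ge\varepsilon_4$ whenever $\zeta$ has a
  particle in $B_L(0)$.
\end{assumption}

The last one gives any two fronts a chance to merge.

\begin{assumption}
  \label{ass:coupling}
  There are $\varepsilon_5>0$ and $h\in T\N_0$ with the following property.
  If $M(\zeta^1)$ and $M(\zeta^2)$ lie in $[-L,0]$, then the processes
  $\eta^1,\eta^2$ started from $\zeta^1,\zeta^2$ can be coupled so that, with
  probability at least $\varepsilon_5$,
  \begin{equation}
    \label{eq:merge}
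    \eta^1_h\in G(0)
    \qquad\text{and}\qquad
    \eta^1_h=\eta^2_h\ \text{ on }[-KL,\infty).
  \end{equation}
\end{assumption}

Our $L,T,h$ are called $L_{\mathrm{bl}},T_{\mathrm{bl}},t_5$ in~\cite{BCC26}.
Taking $M(\zeta^1)\ne M(\zeta^2)$ shows that $h>0$. We set
\begin{equation*}
  \tau_\ext\coloneqq\inf\{n\in\N:\eta_n\equiv0\},\qquad
  \tau_\hit(x)\coloneqq\inf\{n\in\N:M_n\ge x\},
\end{equation*}
and $\bar\P_\zeta\coloneqq\P_\zeta(\,\cdot\mid\tau_\ext=\infty)$. The initial
conditions we consider are those in
$\X\coloneqq\{\zeta\in E^\Z:M(\zeta)=0\}$, for which survival has positive
probability by Proposition~\ref{prop:overlap} below. The following statement
contains the main result of~\cite{BCC26}, Theorem~1.3 there.

\begin{theorem}
  \label{thm:speed}
  Under Assumptions~\ref{ass:flow}--\ref{ass:domination}
  and~\ref{ass:coupling}, there is $v\in(0,R]$ such that, for every
  $\zeta\in\X$,
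  \begin{equation*}
    \lim_{n\to\infty}\frac{M_n}{n}
    =\lim_{x\to\infty}\frac{x}{\tau_\hit(x)}=v,
    \qquad\bar\P_\zeta\text{-almost surely.}
  \end{equation*}
\end{theorem}

The shape theorem, \cite[Theorem~1.4]{BCC26}, follows with little extra work.

\begin{theorem}
  \label{thm:shape}
  Suppose in addition that $F$ commutes with the reflection $x\mapsto-x$.
  Then there is $c<\infty$ such that for every $\varepsilon>0$ and every
  $\zeta$ whose only particle is at the origin, $\bar\P_\zeta$-almost surely
  for all sufficiently large $n$,
  \begin{enumerate}
    \item all particles of $\eta_n$ lie in
      $[-(1+\varepsilon)vn,(1+\varepsilon)vn]$,
    \item $\eta_n$ has a particle in $B_{c\log n}(y)$ for every $y\in\Z$ with
      $\abs y\le(1-\varepsilon)vn$.
  \end{enumerate}
\end{theorem}

To state the main tool, we observe the front at multiples of $h$. For
$\eta_0\in\X$ and $k\in\N$, let
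\begin{equation*}
  D_k\coloneqq
  \begin{cases}
    M_{kh}-M_{(k-1)h}&\text{if }\eta_{kh}\not\equiv0,\\
    -\infty&\text{otherwise.}
  \end{cases}
\end{equation*}
By~\eqref{eq:range}, the sequence $D=(D_k)_{k\in\N}$ takes values in
\begin{equation*}
  \Omega\coloneqq[-\infty,Rh]^\N,
\end{equation*}
which is \emph{compact} and metrisable in the product topology. Let
$\mu_\zeta$ be the law of $D$ under $\P_\zeta$.

\begin{proposition}
  \label{prop:overlap}
  Under the assumptions of Theorem~\ref{thm:speed}, there is $\delta>0$ such
  that for all $\zeta^1,\zeta^2\in\X$,
  \begin{enumerate}
    \item $\P_{\zeta^1}\big(\tau_\ext=\infty,\ \limsup_n M_n/n>0\big)\ge\delta$,
    \item $\abs{\mu_{\zeta^1}(A)-\mu_{\zeta^2}(A)}\le1-\delta$ for every Borel
      set $A\subset\Omega$.
  \end{enumerate}
\end{proposition}

\paragraph{Organisation of the paper.}
Section~\ref{sec:overlap} proves Proposition~\ref{prop:overlap}.
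Section~\ref{sec:speed} deduces Theorem~\ref{thm:speed} from it, with no
further reference to blocks or percolation. Theorem~\ref{thm:shape} is proved
in Section~\ref{sec:shape}, and Section~\ref{sec:outlook} comments on the
scope of the method. No result of~\cite{BCC26} is used in the proofs.

\paragraph{Additional notation.}
We write $\sigma$ for the shift on $\Omega$, so that $(\sigma d)_k=d_{k+1}$,
and $\Omega_\fin$ for the set of sequences in $\Omega$ with no entry equal to
$-\infty$. Thus $\{D\in\Omega_\fin\}=\{\tau_\ext=\infty\}$.

\section{Overlap of the laws of the front}
\label{sec:overlap}

This section proves Proposition~\ref{prop:overlap}. We first recall what we
need about oriented percolation, and then show that an open path protects the
agreement created by Assumption~\ref{ass:coupling}.

\subsection{Oriented percolation}

An oriented path in $\Z\times\N_0$ is \emph{open} if $\tilde Y=1$ at all its
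sites. For $A\subset\Z$, let $\xi^A_k$ be the set of $x\in\Z$ such that an
open path leads from $A\times\{0\}$ to $(x,k)$, and let
$\tau^A\coloneqq\inf\{k:\xi^A_k=\emptyset\}$. We abbreviate $A=\{0\}$ to $0$.
Since $p>p_c$, we have $q\coloneqq\P(\tau^0=\infty)>0$. The only other fact
needed for Theorem~\ref{thm:speed} is that a supercritical cluster has
positive edge speed, in the weak form
\begin{equation}
  \label{eq:edge}
  \limsup_{k\to\infty}\frac{\max\xi^0_k}{k}>0
  \qquad\text{almost surely on }\{\tau^0=\infty\}.
\end{equation}
This is classical~\cite{Dur84,DS87}. For our graph it is contained in
\cite[Theorem~1]{HS22}, the limit shape there being a non-degenerate
interval, which is symmetric because the graph is.

\subsection{Shielding by good blocks}

For $z\in L\Z$ we write
\begin{equation*}
  \zeta\sim_z\zeta'
  \qquad\text{if}\qquad
  \zeta,\zeta'\in G(z)\ \text{ and }\ \zeta=\zeta'\text{ on }[z-2L,\infty).
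\end{equation*}
This relation forces the fronts to coincide, and good blocks pass it on.

\begin{lemma}
  \label{lem:shield}
  Let $(z,t)\in\L$ and $\zeta\sim_z\zeta'$. Then
  \begin{enumerate}
    \item $M(\zeta)=M(\zeta')\ge z$,
    \item if $\Block(z,t)$ is good, then
      $F_{t,t+T}(\zeta,U)\sim_{z'}F_{t,t+T}(\zeta',U)$ for
      $z'\in\{z-L,z,z+L\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) By Assumption~\ref{ass:coarse}(a), $\P_\zeta(\eta_1(z+L)\ne0)>0$. Hence
  $\zeta$ has a particle in $B_R(z+L)\subset[z,\infty)$, and $\zeta=\zeta'$
  on this half-line.

  (b) We claim that $F_{t,t+n}(\zeta,U)=F_{t,t+n}(\zeta',U)$ on $[z,\infty)$
  for $0\le n\le T$. This holds for $n=0$. If it holds for $n-1$, then at
  step $n$ there is agreement on $[z+R,\infty)$ by Assumption~\ref{ass:flow},
  and on $[z,z+R]\subset B_{L/2}(z)$ by Assumption~\ref{ass:coarse}(d). This
  proves the claim. For $n=T$, Assumption~\ref{ass:coarse}(c) extends the
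  agreement to $[z-3L,\infty)\supset[z'-2L,\infty)$, and both configurations
  lie in $G(z')$ by Assumption~\ref{ass:coarse}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
  Run $\eta^1$ and $\eta^2$ up to time $h$ under the coupling of
  Assumption~\ref{ass:coupling}. Independently, take $(U,\tilde Y)$ as in
  Assumption~\ref{ass:domination}, and continue both processes with this
  noise, that is, $\eta^i_{h+n}\coloneqq F_{0,n}(\eta^i_h,U)$. With
  probability at least
  \begin{equation*}
    \delta\coloneqq\varepsilon_5\,q,
  \end{equation*}
  both \eqref{eq:merge} and $\tau^0=\infty$ occur. On this event
  $\eta^1_h\sim_0\eta^2_h$. For $x\in\xi^0_k$, applying
  Lemma~\ref{lem:shield}(b) along an open path from $(0,0)$ to $(x,k)$ gives
  $\eta^1_{h+kT}\sim_{xL}\eta^2_{h+kT}$. So, by Lemma~\ref{lem:shield}(a),
  \begin{equation*}
    M(\eta^1_{h+kT})=M(\eta^2_{h+kT})\ge L\max\xi^0_k>-\infty
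    \qquad\text{for all }k\ge0 .
  \end{equation*}
  The inequality and~\eqref{eq:edge} prove (a). Since $h\in T\N$ and both
  fronts start at $0$, the equality shows that the two processes have the
  same sequence $D$ on this event, which proves (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:speed}}
\label{sec:speed}

Call a Borel set $A\subset\Omega_\fin$ \emph{invariant} if, for
$d\in\Omega_\fin$, we have $d\in A$ exactly when $\sigma d\in A$. The next
lemma says that an invariant behaviour which is possible for the front is
certain on survival, and is also possible for some stationary sequence.

\begin{lemma}
  \label{lem:transfer}
  Let $A$ be invariant, and let $\mu_{\zeta_0}(A)>0$ for some $\zeta_0\in\X$.
  Then
  \begin{enumerate}
    \item $\bar\P_\zeta(D\in A)=1$ for every $\zeta\in\X$,
    \item $\pi(A)>0$ for some $\sigma$-invariant probability measure $\pi$
      on $\Omega$.
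  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\zeta\in\X$. On $\{\eta_{kh}\not\equiv0\}$, let
  $\hat\eta_k\coloneqq\eta_{kh}(M_{kh}+\cdot)\in\X$ be the configuration seen
  from the front. By the Markov property and translation invariance, for
  every Borel set $\Gamma\subset\Omega$,
  \begin{equation}
    \label{eq:markov}
    \P_\zeta(\sigma^kD\in\Gamma\mid\eta_0,\dots,\eta_{kh})
    =\mu_{\hat\eta_k}(\Gamma)
    \qquad\text{on }\{\eta_{kh}\not\equiv0\}.
  \end{equation}
  On the same event, $\sigma^kD\in A$ is equivalent to $D\in A$. By L\'evy's
  zero--one law, $\P_\zeta(D\in A\mid\eta_0,\dots,\eta_{kh})$ converges
  almost surely to $\ind_{\{D\in A\}}$. Therefore
  \begin{equation}
    \label{eq:levy}
    \lim_{k\to\infty}\mu_{\hat\eta_k}(A)=\ind_{\{D\in A\}},
    \qquad\bar\P_\zeta\text{-almost surely.}
  \end{equation}
  For $\zeta=\zeta_0$ the limit is $1$ with positive probability, so some
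  $\zeta^*\in\X$ has $\mu_{\zeta^*}(A)>1-\delta/2$. By inner regularity,
  there is a compact set $\Gamma\subset A$ with
  $\mu_{\zeta^*}(\Gamma)>1-\delta/2$. Proposition~\ref{prop:overlap}(b) now
  gives
  \begin{equation}
    \label{eq:uniform}
    \mu_\zeta(A)\ge\mu_\zeta(\Gamma)\ge\delta/2
    \qquad\text{for every }\zeta\in\X .
  \end{equation}
  In particular the limit in~\eqref{eq:levy} cannot be $0$, which proves (a).

  For (b), we combine \eqref{eq:markov} and \eqref{eq:uniform} with
  Proposition~\ref{prop:overlap}(a) to get
  \begin{equation*}
    \P_{\zeta_0}(\sigma^kD\in\Gamma)
    \ge\frac\delta2\,\P_{\zeta_0}(\eta_{kh}\not\equiv0)\ge\frac{\delta^2}2
    \qquad\text{for all }k\ge0 .
  \end{equation*}
  Since $\Omega$ is compact, the averages
  $\pi_n\coloneqq\frac1n\sum_{k=0}^{n-1}\P_{\zeta_0}(\sigma^kD\in\cdot\,)$
  converge weakly along a subsequence to a probability measure $\pi$. It is
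  $\sigma$-invariant, because $\sigma$ is continuous and the total variation
  distance between $\pi_n\circ\sigma^{-1}$ and $\pi_n$ is at most $1/n$. As
  $\Gamma$ is closed and $\pi_n(\Gamma)\ge\delta^2/2$ for all $n$, the
  portmanteau theorem yields $\pi(A)\ge\pi(\Gamma)\ge\delta^2/2$.
\end{proof}

We use Birkhoff's theorem in the following form: for a measure-preserving map
of a probability space, the ergodic averages of a measurable function $g$
with values in $[0,\infty]$ converge almost surely in $[0,\infty]$. (This
reduces to the integrable case. If $\mathcal I$ is the invariant
$\sigma$-algebra, then $g$ is integrable on each invariant set
$\{\E[g\mid\mathcal I]\le j\}$, while on $\{\E[g\mid\mathcal I]=\infty\}$ the
averages diverge by comparison with $g\wedge j$, $j\to\infty$.)

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
  Let $s_k(d)\coloneqq(d_1+\dots+d_k)/k$, so that $s_k(D)=M_{kh}/k$. The set
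  \begin{equation*}
    A\coloneqq\big\{d\in\Omega_\fin:
      \liminf_k s_k(d)<\limsup_k s_k(d)\big\}
  \end{equation*}
  is invariant. Birkhoff's theorem for $g(d)=Rh-d_1$ shows that $\pi(A)=0$
  for every $\sigma$-invariant probability measure $\pi$. By
  Lemma~\ref{lem:transfer}(b), $\mu_\zeta(A)=0$ for all $\zeta\in\X$. Hence
  $M_{kh}/k$ converges in $[-\infty,Rh]$, $\bar\P_\zeta$-almost surely.

  For $a\in\R$, the set $\{d\in\Omega_\fin:\limsup_ks_k(d)>a\}$ is invariant
  as well. By Lemma~\ref{lem:transfer}(a), the $\bar\P_\zeta$-probability
  that $D$ belongs to it is either $0$ for all $\zeta\in\X$ or $1$ for all
  $\zeta\in\X$. So the limit is almost surely a constant which does not
  depend on $\zeta$. We write it as $hv$, with $v\in[-\infty,R]$.

  By~\eqref{eq:range}, $M_{(k+1)h}-Rh\le M_n\le M_{kh}+Rh$ for
  $kh\le n\le(k+1)h$. Thus $M_n/n\to v$, $\bar\P_\zeta$-almost surely, and
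  $v>0$ by Proposition~\ref{prop:overlap}(a). Finally, for $x\ge1$ the time
  $\tau=\tau_\hit(x)$ is then finite, is at least $x/R$, and satisfies
  $M_{\tau-1}<x\le M_\tau$. Dividing by $\tau$ gives $x/\tau_\hit(x)\to v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:shape}}
\label{sec:shape}

The logarithmic bound on the gaps is a quantitative statement, and here we do
need the standard exponential estimates for supercritical oriented
percolation. There are $\alpha\in(0,1]$, $\gamma>0$ and $C<\infty$ such that,
for $k\in\N$, finite $A\subset\Z$ and $\abs x\le2\alpha k$,
\begin{equation}
  \label{eq:known}
  \begin{gathered}
    \P(k<\tau^0<\infty)\le Ce^{-\gamma k},\qquad
    \P(\tau^A<\infty)\le Ce^{-\gamma\abs A},\\
    \P(\tau^0=\infty,\ x\in\xi^\Z_k\setminus\xi^0_k)\le Ce^{-\gamma k}.
  \end{gathered}
\end{equation}
See~\cite{DS87}, or Theorems~4.3 and~4.7 in the arXiv version of~\cite{HS22}.
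(The drift appearing there can be taken to be zero for a symmetric graph.
The first site of a path need not be open there, which affects only the
constants.) We use these estimates through one consequence.

\begin{lemma}
  \label{lem:hole}
  There is $C'<\infty$ such that, for integers $1\le\ell\le\alpha k$ and
  $\abs x\le\alpha k$,
  \begin{equation*}
    \P\big(\xi^0_\ell\ne\emptyset,\ \xi^0_k\cap B_\ell(x)=\emptyset\big)
    \le C'\ell e^{-\gamma\ell}.
  \end{equation*}
\end{lemma}

\begin{proof}
  On this event, either $\ell<\tau^0<\infty$, or $\xi^\Z_k$ misses
  $B_\ell(x)$, or else $\tau^0=\infty$ and $\xi^\Z_k\setminus\xi^0_k$ meets
  $B_\ell(x)$. By time reversal, the second case has probability
  $\P(\xi^{B_\ell(x)}_k=\emptyset)\le\P(\tau^{B_\ell(x)}<\infty)$. Now
  apply~\eqref{eq:known}, with a union bound over $B_\ell(x)$ in the third
  case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
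  The process and its mirror image have the same law under $\bar\P_\zeta$.
  So (a) follows from Theorem~\ref{thm:speed}, and in (b) it suffices to
  treat $y\ge0$ and $\varepsilon<1$. The idea is that the front passes $y$ at
  about time $y/v$. Around then we make logarithmically many attempts to
  start a percolation cluster from it, and one success is enough to leave a
  particle near $y$ at time~$n$.

  We first make the coupling of Assumption~\ref{ass:domination} adapted in
  time. The row $Y(\cdot,j)$ is a function, the same for all $j$, of the slab
  $(U(\cdot,jT+i))_{1\le i\le T}$, and these slabs are i.i.d. Take the
  conditional law of $\tilde Y(\cdot,0)$ given $Y(\cdot,0)$ in the assumed
  coupling, and use it to sample each row $\tilde Y(\cdot,j)$ from
  $Y(\cdot,j)$, with fresh randomness for each $j$. Then $\tilde Y\le Y$ is
  again an i.i.d.\ Bernoulli$(p)$ field, and the pairs consisting of the
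  $j$-th slab and $\tilde Y(\cdot,j)$ are i.i.d. Let $\mathcal F_j$ be
  generated by the pairs with index less than $j$. Then $\eta_{jT}$ is
  $\mathcal F_j$-measurable.

  Let $m\coloneqq h/T$. For large $N\in\N$, put
  $\ell\coloneqq\ceil{c_0\log N}$, with $c_0$ chosen below. On
  $\{\eta_{jT}\not\equiv0\}$, set $Z_j\coloneqq\ceil{M_{jT}/L}$. Let $S_j$ be
  the event that $\eta_{jT}\not\equiv0$, that $\eta_{(j+m)T}\in G(Z_jL)$, and
  that an open path of $\ell$ steps starts at $(Z_j,j+m)$. Then
  $S_j\in\mathcal F_{j+m+\ell+1}$. Assumption~\ref{ass:coupling}, applied with
  $\zeta^1=\zeta^2=\eta_{jT}(Z_jL+\cdot)$, gives
  \begin{equation}
    \label{eq:trial}
    \P_\zeta(S_j\mid\mathcal F_j)\ge\varepsilon_5\,q=\delta
    \qquad\text{on }\{\eta_{jT}\not\equiv0\}.
  \end{equation}

  For an integer $0\le y\le(1-\varepsilon)vNT$, put $x\coloneqq\floor{y/L}$
  and
  \begin{equation*}
    J\coloneqq\big\{\floor{y/(vT)}+i(m+\ell+1):0\le i<\ell\big\}.
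  \end{equation*}
  If $N$ is large, uniformly in $y$, then $\ell\le\alpha\varepsilon N/2$ and
  $N-j-m\ge\varepsilon N/2$ for all $j\in J$. Let $H_{N,y}$ be the event that
  \begin{equation}
    \label{eq:bad}
    \tau_\ext=\infty,\qquad
    \max_{j\in J}\abs{Z_j-x}\le\alpha\varepsilon N/2,\qquad
    \eta_{NT}=0\ \text{ on }B_{(\ell+K+1)L}(y).
  \end{equation}
  By~\eqref{eq:trial} and successive conditioning, the probability that the
  process survives and no $S_j$, $j\in J$, occurs is at most
  $(1-\delta)^\ell$. On $H_{N,y}\cap S_j$, no open path leads from
  $(Z_j,j+m)$ to a site $(x',N)$ with $x'\in B_\ell(x)$. Indeed,
  Assumption~\ref{ass:coarse}(b) would then give $\eta_{NT}\in G(x'L)$, and
  hence a particle in $B_{KL}(x'L)\subset B_{(\ell+K+1)L}(y)$. Conditioning
  on $\mathcal F_{j+m}$ and using Lemma~\ref{lem:hole} with $k=N-j-m$, we
  find $\P_\zeta(H_{N,y}\cap S_j)\le C'\ell e^{-\gamma\ell}$. Altogether,
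  \begin{equation*}
    \P_\zeta(H_{N,y})\le(1-\delta)^\ell+C'\ell^2e^{-\gamma\ell}\le N^{-3}
  \end{equation*}
  for large $N$, if $c_0$ is large in terms of $\delta$ and $\gamma$ only.
  There are $O(N)$ values of $y$, so by the Borel--Cantelli lemma only
  finitely many of the events $H_{N,y}$ occur.

  By Theorem~\ref{thm:speed}, $\max_{j\le N}\abs{M_{jT}-vjT}=o(N)$,
  $\bar\P_\zeta$-almost surely. Also $\abs{vjT-y}=O(\ell^2)$ for $j\in J$.
  Thus, for large $N$ and all $y$, the first two conditions
  in~\eqref{eq:bad} hold, and so the third fails: $\eta_{NT}$ has a particle
  within distance $(\ell+K+1)L$ of $y$. For general $n$, take
  $N=\ceil{n/T}$. By Assumption~\ref{ass:flow}, every particle of $\eta_{NT}$
  is within distance $RT$ of a particle of $\eta_n$. This proves (b) with
  $c=2c_0L$.
\end{proof}

\section{Discussion and outlook}
\label{sec:outlook}

The argument of Section~\ref{sec:speed} uses only the Markov property,
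translation invariance, the bound~\eqref{eq:range} and
Proposition~\ref{prop:overlap}. It therefore applies to any front for which
these hold, whether or not they come from a block construction. Large
backward jumps of the front never have to be estimated, because Birkhoff's
theorem needs only a one-sided bound and $\Omega$ is compact. The state space
$E$ needs no topology, because the limit $\pi$ is taken for the increments of
the front and not for the configurations.

Our hypotheses are a subset of those in~\cite{BCC26}, so the theorems apply
to every model for which the latter have been checked. This includes the
branching annihilating random walk in the parameter range of
\cite[Theorem~7.1]{BCC26}. We have nothing to add to that verification.

The proof gives no rate of convergence. It bypasses, and does not reprove,
the approximate subadditivity of \cite[Theorem~1.6]{BCC26} and the estimates
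leading to it. It also leaves open the questions on fluctuations and on higher
dimensions raised in \cite[Section~8]{BCC26}.

\begin{thebibliography}{MSTV26}

\bibitem[BC\v{C}24]{BCC24}
M.~Birkner, A.~Callegaro and J.~\v{C}ern\'y,
Survival and complete convergence for a branching annihilating random walk,
\emph{Ann. Appl. Probab.} \textbf{34} (2024).

\bibitem[BC\v{C}26]{BCC26}
M.~Birkner, A.~Callegaro and J.~\v{C}ern\'y,
Linear spreading speed in non-monotone population models,
arXiv:2607.08914 (2026).

\bibitem[Der76]{Der76}
Y.~Derriennic,
Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux
marches al\'eatoires,
\emph{Ann. Inst. H. Poincar\'e Sect. B} \textbf{12} (1976), 111--129.

\bibitem[Dur84]{Dur84}
R.~Durrett,
Oriented percolation in two dimensions,
\emph{Ann. Probab.} \textbf{12} (1984), 999--1040.

\bibitem[DG82]{DG82}
R.~Durrett and D.~Griffeath,
Contact processes in several dimensions,
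\emph{Z. Wahrsch. Verw. Gebiete} \textbf{59} (1982), 535--552.

\bibitem[DS87]{DS87}
R.~Durrett and R.~H. Schonmann,
Stochastic growth models,
in \emph{Percolation Theory and Ergodic Theory of Infinite Particle Systems},
IMA Vol. Math. Appl. \textbf{8}, Springer, 1987, 85--119.

\bibitem[GM12]{GM12}
O.~Garet and R.~Marchand,
Asymptotic shape for the contact process in random environment,
\emph{Ann. Appl. Probab.} \textbf{22} (2012), 1362--1410.

\bibitem[GK80]{GK80}
R.~M. Gray and J.~C. Kieffer,
Asymptotically mean stationary measures,
\emph{Ann. Probab.} \textbf{8} (1980), 962--973.

\bibitem[Ham74]{Ham74}
J.~M. Hammersley,
Postulates for subadditive processes,
\emph{Ann. Probab.} \textbf{2} (1974), 652--680.

\bibitem[HS22]{HS22}
I.~Hartarsky and R.~Szab\'o,
Generalised oriented site percolation,
\emph{Markov Process. Related Fields} \textbf{28} (2022); arXiv:2103.15621.

\bibitem[Kuc89]{Kuc89}
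T.~Kuczek,
The central limit theorem for the right edge of supercritical oriented
percolation,
\emph{Ann. Probab.} \textbf{17} (1989), 1322--1332.

\bibitem[MSTV26]{MSTV26}
T.~Mountford, R.~Santos, C.~Terra and M.~E. Vares,
The contact process with temporary immunity on $\Z$,
arXiv:2611.19114 (2026).

\bibitem[OS70]{OS70}
D.~Ornstein and L.~Sucheston,
An operator theorem on $L_1$ convergence to zero with applications to Markov
kernels,
\emph{Ann. Math. Statist.} \textbf{41} (1970), 1631--1639.

\bibitem[Ric73]{Ric73}
D.~Richardson,
Random growth in a tessellation,
\emph{Proc. Cambridge Philos. Soc.} \textbf{74} (1973), 515--528.

\end{thebibliography}

\end{document}
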